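\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newcommand{\qed}{\rule{2mm}{2mm}\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}~}{~\qed}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title{Graphs of Thickness $t$ are $(6t-1)$-Colorable\\ for all Large $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has thickness at most $t$ if it is a union of $t$ planar graphs. The general form of Ringel's Earth--Moon problem asks for the largest chromatic number of such a graph. Complete graphs give the lower bound $6t-2$ for $t\ge3$, and Euler's formula gives the upper bound $6t$. We prove that $6t-1$ colors suffice for all large $t$. The same bound holds when the $t$ planes are replaced by any $t$ surfaces of total Euler genus at most $(1-\varepsilon)t$. Finally, a difference construction shows that all but a bounded number of the edges of $K_{6t-1}$ can be covered by $t$ planar graphs. Hence the answer for these surfaces is exactly $6t-1$ as soon as they have a certain fixed number of handles among them.
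\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Sigma=(\Sigma_1,\dots,\Sigma_t)$ be a list of closed surfaces. Let $g_i$ be the Euler genus of $\Sigma_i$, and put $g=g_1+\dots+g_t$. A {\em $\Sigma$-graph} is a finite simple graph $G$ with spanning subgraphs $G_1,\dots,G_t$, called {\em layers}, such that
\begin{enumerate}
\item each edge of $G$ lies in exactly one layer, and
\item $G_i$ embeds in $\Sigma_i$.
\end{enumerate}
Write $\chi(\Sigma)$ for the largest chromatic number of a $\Sigma$-graph. This is the number of colors needed for maps on $t$ planets when every country has one region on each planet. If all of the surfaces are spheres, the $\Sigma$-graphs are the graphs of thickness at most $t$.

The usual way to solve a map coloring problem is to take the upper bound from Euler's formula, as Heawood did \cite{H}, and to match it with a complete graph built by a difference method. Heffter arrays belong to this tradition. The tight arrays $H(3,t)$ of Archdeacon, Boothby and Dinitz \cite{ABD} illustrate the method when the planets are tori.

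\begin{example}\label{tori} The columns of the array $H(3,3)$ in {\rm\cite{ABD}} are
$$(-8,7,1),\qquad(-2,-3,5),\qquad(-9,-4,-6).$$
For each column $(a,b,c)$, the map $(i,j)\mapsto ia+jb$ from $\ZZ^2$ onto $\ZZ_{19}$ wraps the triangular lattice into a triangulated torus whose edges have differences $\pm a,\pm b,\pm c$. So $K_{19}$ is a union of three toroidal graphs.
\end{example}

In fact $K_{6t+1}$ is a union of $t$ toroidal graphs for every $t$ \cite{R2}, and $K_{6t}$ is a union of $t$ projective planar graphs \cite{B}. Both meet the bound that comes from the following standard lemma.

\begin{lemma}\label{euler} Suppose that a simple graph with $p$ vertices and $c$ components embeds in a surface of Euler genus $\gamma$. Then it has at most $3p-3c+3\gamma$ edges. If some component has at least three vertices, then it has at most $3p-3c-3+3\gamma$ edges. If $p\ge3$, then it has at most $3p-6+3\gamma$ edges.
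\end{lemma}

\begin{proof} By Euler's formula, a component with $p'\geq3$ vertices and Euler genus $\gamma'$ has at most $3p'-6+3\gamma'$ edges. A smaller component has at most $3p'-3$ edges. Euler genus is additive over components \cite{MT}, which gives the first two bounds. The third follows from the second unless there are at most $p/2$ edges, in which case it is clear.
\end{proof}

Thus if $g<2t$, every $\Sigma$-graph has a vertex of degree less than $6t$, and so $\chi(\Sigma)\le6t$.

For spheres this plan breaks down. When $t\ge3$, the largest complete graph of thickness $t$ is $K_{6t-2}$ \cite{AG,BH}. Nor need complete graphs be extremal. For $t=2$, which is Ringel's Earth--Moon problem of 1959 \cite{R1}, the largest one is $K_8$, yet Sulanke found an example that needs 9 colors \cite{Ga}. The problem appears in Archdeacon's list \cite{A}, and accounts of it are given in \cite{Ge,Hu}. Jackson and Ringel \cite{JR} consider other surfaces. To our knowledge the upper bound $6t$ for spheres has not been lowered for any $t\ge2$.

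Our main result shows that for large $t$ no construction can reach that bound. It also gives the exact answer for a wide range of surfaces.

\begin{theorem}\label{main} There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon\le1$, let $t$ be sufficiently large in terms of $\varepsilon$, and let $\Sigma$ be a list of $t$ surfaces with $g\le(1-\varepsilon)t$. Then
\begin{enumerate}
\item $\chi(\Sigma)\le6t-1$. In particular, every graph of thickness $t$ is $(6t-1)$-colorable.
\item If $\sum_i\lfloor g_i/2\rfloor\ge C_0$, then $\chi(\Sigma)=6t-1$.
\item Every $\Sigma$-graph of chromatic number $6t-1$ has a set of $6t-3$ vertices containing at most $\varepsilon t/10$ nonadjacent pairs.
\end{enumerate}
\end{theorem}

The case of $t$ projective planes shows that the hypothesis on $g$ cannot be relaxed to $g\le t$. For spheres the theorem leaves two possible values, $6t-2$ and $6t-1$, and we do not decide between them. The threshold on $t$ is very large, so nothing new follows for $t=2$.

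Section \ref{complete} contains the construction for the lower bound. The upper bound is proved in two stages. In Section \ref{first} we use the embeddings to select a set of vertices that will be colored by induction. In Section \ref{extend} we show that every coloring of this set extends to the whole graph. The pieces are assembled in Section \ref{conclusion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing $t$ planar layers on $6t-1$ vertices}\label{complete}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The graph $K_{6t-1}$ has exactly one edge more than $t$ planar graphs on its vertex set can hold. In this section we come within a constant of that capacity.

\begin{theorem}\label{lower} There is a constant $C_0$ such that, for all large $t$, all but at most $C_0$ edges of $K_{6t-1}$ can be covered by $t$ planar graphs.
\end{theorem}

Write $t=s+3$. We use the $6s$ {\em ordinary} vertices $(i,x)\in\ZZ_3\times\ZZ_{2s}$ and 17 {\em extra} vertices. We call $i$ the {\em class} of $(i,x)$. The edge from $(i,x)$ to $(i,x+s)$ is a {\em diameter}.

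\subsection{The first $s$ layers}

These layers are a form of the construction of Beineke and Harary \cite{BH}. We describe them because we will alter them. For $r\in\ZZ_{2s}$ let $Z_r$ be the path formed by the first $s$ terms of
$$r,\ r+1,\ r-1,\ r+2,\ r-2,\ \dots.$$
Its $d$th edge joins $r-\lfloor d/2\rfloor$ to $r+\lceil d/2\rceil$. Hence the $2s$ paths cover all pairs of difference $1,\dots,s-1$.

When $s$ is even we make one adjustment. If $r \bmod s$ lies in $[0,s/2)$, change the first term of $Z_r$ to $r+s$. Otherwise change its last term from $r+s/2$ to $r-s/2$. For $r$ of the first kind this exchanges the first edge of $Z_r$ with the last edge of $Z_{r+s/2}$, so the same pairs are covered.

The {\em fan} $F(i,r)$ is the path $\{i\}\times Z_r$ with all of its vertices joined to the two {\em tips} $(i+1,r)$ and $(i-1,r+s)$. For $0\le r<s$, layer $r$ starts from the octahedron on $\ZZ_3\times\{r,r+s\}$ in which vertices of different classes are adjacent. Draw each of the six fans $F(i,r)$, $F(i,r+s)$ inside the face spanned by its tips and its first vertex. These six faces are distinct, so the layer is planar.

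Consider an edge from $(i,x)$ to $(i+1,y)$. If $x-y\in\{0,s\}$, it lies in an octahedron. Otherwise it lies in $F(i,y)$ if the cyclic distance from $x$ to $y$ is less than $s/2$, and in $F(i+1,x+s)$ if that distance is more than $s/2$. If the distance equals $s/2$, then exactly one of these two fans has had its last term changed. That fan contains the edge when $x=y-s/2$, and the other contains it when $x=y+s/2$. So the $s$ layers cover all edges between ordinary vertices except the diameters.

\subsection{The extra vertices and the last three layers}

Define the {\em residue} $\rho(x)\in\ZZ_6$ by $\rho(x)=x$ and $\rho(x+s)=x+3$ for $0\le x<s$. A {\em slot} is a triple $(i,\rho,d)$ with $2\le d\le15$. To place an extra vertex $z$ in this slot, subdivide with $z$ the $d$th path edge of every fan $F(i,r)$ with $\rho(r)=\rho$, and join $z$ to both tips. We say that the subdivided edges are {\em released}. Apart from a bounded number of vertices near the ends of the intervals $[0,s)$ and $[s,2s)$, this joins $z$ to every vertex whose class and residue are
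$$(i+1,\rho),\quad(i-1,\rho+3),\quad(i,\rho-\lfloor d/2\rfloor)\quad\mbox{or}\quad(i,\rho+\lceil d/2\rceil).$$

The extra vertices are $u_{j,h}$ and $v_{j,h}$, for $j\in\{1,2\}$ and $h\in\{0,2,4\}$, and $w_1,\dots,w_5$. The six vertices with a given $j$ form {\em group $j$}. The following tables give their slots and the residues that they still miss.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
 & & \multicolumn{3}{c|}{residues missed in class}\\
vertex & slots & $j-1$ & $j$ & $j+1$\\ \hline
$u_{j,h}$ & $(j-1,h+1,2),\ (j,h,5),\ (j+1,h+5,4)$ & $h+1,h+4$ & $h,h+5$ & $h+2,h+5$\\ \hline
$v_{j,h}$ & $(j-1,h+2,2),\ (j,h+3,11),\ (j+1,h+4,4)$ & $h+2,h+5$ & $h,h+5$ & $h+1,h+4$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|}\hline
 & & \multicolumn{3}{c|}{residues missed in class}\\
vertex & slots & 0 & 1 & 2\\ \hline
$w_1$ & $(0,\rho,3)$, $\rho$ even & none & odd & even\\ \hline
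$w_2$ & $(0,\rho,9)$, $\rho$ even & none & odd & even\\ \hline
$w_3$ & $(0,\rho,15)$, $\rho$ odd & none & even & odd\\ \hline
$w_4$ & $(1,\rho,3)$, $\rho$ even & even & none & odd\\ \hline
$w_5$ & $(2,\rho,3)$, $\rho$ even & odd & even & none\\ \hline
\end{tabular}
\end{center}

The three slots of a vertex have distinct residues modulo 3, so that vertex is inserted once in each layer. No slot is used twice. Hence the $s$ layers remain planar.

Discard the boundedly many released edges that have one end in each of the two intervals. The other released edges are the pairs $\{x,x+d\}$ inside an interval with
\begin{itemize}
\item $d=2$ in classes 0 and 1, and $d=4$ in classes 0 and 2;
\item $d=3$ and $\rho(x)$ odd, in all three classes;
\item $d=9,15$ and $\rho(x)$ even in class 0, and $d=5,11$ and $\rho(x)$ even in classes 1 and 2.
\end{itemize}
We put these edges and the diameters into three new layers $A,B,C$ as follows. In each new layer every class is split into {\em pieces} according to residue. All vertices of a piece are joined to its {\em poles}, which are the vertices of the stated family that miss these residues in this class.

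\begin{center}\small
\begin{tabular}{|c|c|l|l|l|}\hline
layer & class & edges & residues of the pieces & poles from\\ \hline
$A$ & $0,2$ & diameters and $d=3$ & $\{0,3\},\{1,4\},\{2,5\}$ & group 1\\
$A$ & 1 & diameters and $d=3$ & $\{0,3\},\{1,4\},\{2,5\}$ & group 2\\ \hline
$B$ & 0 & $d=9,15$ & $\{0,3\},\{1,4\},\{2,5\}$ & group 2\\
$B$ & $j=1,2$ & $d=5,11$ & $\{0,5\},\{2,1\},\{4,3\}$ & group $j$\\ \hline
$C$ & 0 & $d=2,4$ & even, odd & $w_1,\dots,w_5$\\
$C$ & 1 & $d=2$ & even, odd & $w_1,\dots,w_5$\\
$C$ & 2 & $d=4$ & even, odd & $w_1,\dots,w_5$\\ \hline
\end{tabular}
\end{center}

Each listed edge lies within a piece. The two pieces of class 0 in layer $C$ are disjoint unions of squares of paths. They are therefore outerplanar, and each has one pole.

Every other piece has two poles and is a disjoint union of paths. In layer $C$ this is clear. In layer $B$, two consecutive edges move $x$ by 6, always in the same direction. In layer $A$, an edge with $d=3$ followed by a diameter leads from one odd residue to another and increases $x\bmod s$ by 3. Such a piece can be drawn in the plane with both poles on the outer face.

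In each new layer the pieces are disjoint, and an extra vertex is a pole of at most two of them. So the layer arises from a multigraph of maximum degree 2 by replacing its edges with two-pole pieces and attaching one-pole pieces at vertices. It is therefore planar.

The only edges not covered are those between extra vertices and a bounded number near the ends of the two intervals. This proves Theorem \ref{lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Choosing the vertices to be colored first}\label{first}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the upper bound. Fix $\varepsilon$, put $\delta=\varepsilon/100$, and assume from now on that $t$ is large and $g\le(1-\varepsilon)t$. Let $G$ be a $\Sigma$-graph whose vertex set $V$ has at least three elements. We treat two cases together, with $k$ the number of colors:
\begin{itemize}
\item[(I)] $k=6t-1$;
\item[(II)] $k=6t-2$, and every set of $6t-3$ vertices contains more than $\varepsilon t/10$ nonadjacent pairs.
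\end{itemize}

For $X\subseteq V$ let $e(X)$ be the number of edges inside $X$, and put
$$D(X)=3t|X|-e(X).$$
Let $\kappa(X)$ be the total number of components of the $t$ graphs $G_i[X]$. By Lemma \ref{euler},
\begin{equation}\label{kappa}
\kappa(X)\le D(X)/3+g\qquad\mbox{and}\qquad D(V)>0.
\end{equation}
Given $P\subseteq V$, write $H=G-P$. For $X\subseteq V(H)$, let $b(X)$ count the edges from $X$ to $P$, and let $f(X)$ count the edges from $X$ to $V(H)\setminus X$. We write $b(v)$ for $b(\{v\})$.

The choice of $P$ below is in the spirit of the potential method of Kostochka and Yancey \cite{KY}. The additional term in $\kappa$ lets us use more about the embeddings than their numbers of edges.

\begin{proposition}\label{peel} There is a proper subset $P$ of $V$ such that
\begin{itemize}
\item[{\rm(a)}] $b(X)+\delta f(X)\le\frac54\left(D(X)+t/2\right)$ for every $X\subseteq V(H)$, and
\item[{\rm(b)}] if $R\subseteq V(H)$ has at least $0.99k$ vertices and at most $\delta k$ nonadjacent pairs, then $|R|\le k$, and at least $\delta|R|$ vertices $v\in R$ satisfy $b(v)\le k-|R|$.
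\end{itemize}
\end{proposition}

\begin{proof} Let $e(P,V\setminus P)$ be the number of edges leaving $P$, and choose $P$ to maximize
$$\Phi(P)=\delta\,e(P,V\setminus P)-D(P)-\kappa(P)/3.$$
Since $\Phi(V)<0=\Phi(\emptyset)$, we have $P\ne V$. For $X\subseteq V(H)$ we have $D(P\cup X)=D(P)+D(X)-b(X)$. So the inequality $\Phi(P\cup X)\le\Phi(P)$ reads
\begin{equation}\label{max}
(1-\delta)b(X)+\delta f(X)\le D(X)+\tfrac13\big(\kappa(P\cup X)-\kappa(P)\big).
\end{equation}
The last difference is at most $\kappa(X)$. By (\ref{kappa}) and $g\le t$,
\begin{equation}\label{crude}
(1-\delta)b(X)+\delta f(X)\le\tfrac{10}9D(X)+t/3.
\end{equation}
As $\delta\le0.01$, this implies (a).

Now let $R$ be as in (b), with $q$ vertices and $\mu\le\delta k$ nonadjacent pairs. Any $6t$ vertices span at most $t(18t-6)+3g\le\binom{6t}2-3\varepsilon t$ edges, and $\mu<3\varepsilon t$. So $q\le k$ in case (I). In case (II) we have $q\le6t-4=k-2$, because $\mu\le\varepsilon t/10$.

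Put $a=k+1-q$. Then
$$D(R)=q(a+6t-k)/2+\mu.$$
Suppose that (b) fails. Then more than $(1-\delta)q$ vertices of $R$ have $b(v)\ge a$, and so
\begin{equation}\label{many}
(1-\delta)b(R)>(1-2\delta)aq.
\end{equation}

\medskip\noindent
{\bf The case $a\ge2$.} Here $a+6t-k\le5a/3$, since $a\ge3$ in case (II). Hence (\ref{crude}) and (\ref{many}) give
$$0.98aq<\tfrac{25}{27}aq+\tfrac{10}9\mu+t/3\le\tfrac{25}{27}aq+0.07q.$$
This is false for $a\ge2$.

\medskip\noindent
{\bf The case $a=1$.} Now $q=k=6t-1$ and $D(R)=k+\mu$. We show that adding $R$ to $P$ must merge many components.

Let $e_i$ be the number of edges of $G_i[R]$. We have $\binom k2=t(3k-6)+1$. Applying Lemma \ref{euler} to the other layers gives $e_i\ge3k-5-\mu-3g>k$. So $G_i[R]$ has a component with at least three vertices.

Take the components of $G_i[P\cup R]$ that meet $R$. Say that there are $c_i$ of them, and that together they contain $m_i$ components of $G_i[P]$. Contract each of the latter to a vertex and delete loops and repeated edges. The result embeds in $\Sigma_i$ and has $k+m_i$ vertices and $c_i$ components. It has at least $e_i+n_i$ edges, where $n_i$ counts the vertices of $R$ with a neighbor in $P$ in layer $i$. By Lemma \ref{euler},
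$$e_i+n_i\le3(k+m_i)-3c_i-3+3g_i.$$
Sum over $i$ and use $\sum n_i>(1-\delta)k$. This gives
$$\kappa(P\cup R)-\kappa(P)=\sum_i(c_i-m_i)\le\frac{D(R)-(1-\delta)k}3-(t-g)\le\tfrac23\delta k-\varepsilon t.$$
Now (\ref{max}) and (\ref{many}) yield $(1-2\delta)k<k+\delta k+\frac29\delta k-\varepsilon t/3$. Hence $\varepsilon t<10\delta k=\varepsilon k/10$, which is false.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending the coloring}\label{extend}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves the following proposition. The embeddings play no further part.

\begin{proposition}\label{extension} If $P$ satisfies {\rm(a)} and {\rm(b)}, then every proper $k$-coloring of $G[P]$ extends to a proper $k$-coloring of $G$.
\end{proposition}

Fix a proper $k$-coloring of $G[P]$. Put $C=1/\delta$ and $\ell=\lceil(\ln k)^{11}\rceil$. Since $k$ is large, $\ell$ exceeds every constant that occurs below, and every fixed power of $\ell$ is $k^{o(1)}$. Applying (a) to a single vertex $v$ of $H$ gives
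\begin{equation}\label{degrees}
b(v)\le3k/4\qquad\mbox{and}\qquad\deg_H(v)\le Ck.
\end{equation}

\subsection{Some background and the plan of the proof}

Let $L$ assign a list of colors to each vertex of a graph. The graph is {\em $L$-critical} if it has no proper coloring from these lists, while each of its proper induced subgraphs has one. We rely on the following theorem of Kelly and Postle.

\begin{theorem}\label{KP}{\rm\cite{KP}} There is $\alpha>0$ such that the following holds for all large $k$ and all $\omega\le k+1-\log^{10}(k+1)$. If all lists have size $k$, then every $K_{\omega+1}$-free $L$-critical graph has average degree at least $(1+\alpha)k-\alpha\omega-1$.
\end{theorem}

This gives no information about graphs with cliques of order very close to $k$, which are the difficult graphs here. We will set most of each such clique aside and add a few edges among its outside neighbors, so that it can always be colored at the end. Molloy and Reed use reductions of this kind for graphs of given maximum degree \cite{MR2}. We choose the new edges at random, so that they do not accumulate in one place.

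We need a version of Theorem \ref{KP} for lists of unequal size. Its proof adapts the familiar example of a complete bipartite graph with large choice number \cite{ERT}.

\begin{lemma}\label{lists} Let $F$ be $L$-critical, where $|L(v)|=k-h(v)$ and $h(v)\geq0$. If
$$2|E(F)|+2\sum_vh(v)\le(k+8)|V(F)|,$$
then $F$ contains a clique of order $k-\ell$.
\end{lemma}

\begin{proof} Take independent vertices $z_1,\dots,z_k$ with pairwise disjoint lists of $k$ new colors each. For every coloring $\psi$ of these vertices take a separate copy of $F$. In this copy join each $v$ to $z_1,\dots,z_{h(v)}$, and add $\psi(z_1),\dots,\psi(z_{h(v)})$ to its list. All lists now have size $k$, and the whole graph has no coloring from them. Let $J$ be a critical induced subgraph.

A proper part of a copy of $F$ can be colored with old colors, regardless of the colors on the $z_i$. So $J$ contains the whole of every copy that it meets, and it meets at least one. Hence its average degree is at most $k+8$. If $F$ has no $K_{k-\ell}$, then $J$ has no $K_{k-\ell+1}$. Theorem \ref{KP} then gives average degree at least $k+\alpha\ell-1$, a contradiction.
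\end{proof}

\subsection{Near-cliques and their cores}

A {\em near-clique} is a set $R$ of exactly $k-\ell$ vertices of $H$ with at most $k^{2/3}$ nonadjacent pairs. For such a set $D(R)+t/2\le\ell k$. So by (a), at most $2C\ell k$ edges of $G$ leave $R$.

The {\em core} $Q$ of $R$ consists of the vertices of $R$ with at most $\ell^4$ neighbors in $V\setminus R$. The {\em hull} $R^+$ consists of $R$ and all other vertices of $H$ with at most $k/\ell^2$ non-neighbors in $R$. Counting the edges that leave $R$ gives
\begin{equation}\label{sizes}
|R\setminus Q|\le2Ck/\ell^3\qquad\mbox{and}\qquad|R^+\setminus R|\le4C\ell.
\end{equation}
Hence $R^+$ has at most $k^{2/3}+4Ck/\ell+(4C\ell)^2\le\delta k$ nonadjacent pairs, and (b) applies to it. In particular $|R^+|\le k$.

Call $v\in Q$ {\em good} if $b(v)\le k-|R^+|$. The {\em test sets} of $Q$ are
\begin{itemize}
\item the set of good vertices of $Q$, and
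\item for each $y\in V(H)\setminus R^+$ with a neighbor in $Q$, the set of non-neighbors of $y$ in $Q$.
\end{itemize}
There are at most $1+k\ell^4$ test sets. By (b), (\ref{sizes}) and the definition of $R^+$, each has at least $k/(2\ell^2)$ elements.

Choose near-cliques $R_1,R_2,\dots$ for as long as possible, each disjoint from the cores of the earlier ones. Let $Q_1,Q_2,\dots$ be their cores, and let $S$ be the set of vertices of $H$ in no core. Then $S$ contains no near-clique.

We claim that $R_j\cap Q_i=\emptyset$ whenever $i\ne j$. For $i<j$ this holds by choice. For $i>j$, a vertex of $R_j$ has more than $\ell^4$ neighbors in $Q_j$. These lie outside $R_i$, so the vertex is not in $Q_i$.

For $u\in Q_j$, let $O(u)$ be the set of neighbors of $u$ in $V(H)\setminus R_j^+$. Then
\begin{equation}\label{outer}
|O(u)|+b(u)\le\ell^4.
\end{equation}
For $y\in V(H)$, let $c(y)$ be the number of core vertices $u$ with $y\in O(u)$. Call $y$ {\em light} if $c(y)\le\sqrt k$ and {\em heavy} otherwise.

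\subsection{Choosing the new edges}

Given a set $W$ of core vertices, call $y$ {\em touched} if $y\in O(u)$ for some $u\in W$.

\begin{lemma}\label{witness} There is a set $W$ of core vertices such that
\begin{enumerate}
\item every vertex of $H$ has at most $\ell^8$ neighbors in $W$ and at most $\ell^{12}\sqrt k$ touched light neighbors,
\item every core has at most $2\ell^7$ vertices in $W$ and at most $\ell^{16}$ touched vertices, and
\item every test set contains more than $\ell^4$ untouched vertices of $W$.
\end{enumerate}
\end{lemma}

\begin{proof} Put each core vertex in $W$ independently with probability $\ell^7/k$. We use the Chernoff bounds and the Lov\'asz Local Lemma (see \cite{MR1}). A binomial variable of mean $m$ is at most $m/2$ with probability at most $e^{-m/8}$. For $x\ge2m$, it is at least $x$ with probability at most $e^{-x/6}$.

Fix a vertex $v$ of $H$. Let $U_v$ be the set of core vertices $u$ such that $O(u)$ contains a light neighbor of $v$. By (\ref{degrees}), $|U_v|\le Ck^{3/2}$. Let $A_v$ be the event that $v$ has more than $\ell^8$ neighbors in $W$ or that $|W\cap U_v|>\ell^8\sqrt k$. The two means are at most $C\ell^7$ and $C\ell^7\sqrt k$, so $\Pr(A_v)\le e^{-\ell}$. If $A_v$ does not occur, then statement 1 holds for $v$ by (\ref{outer}).

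Next fix $j$. Let $N_j$ be the set of vertices of other cores that have a neighbor in $Q_j$. This set is disjoint from $R_j$, so $|N_j|\le k\ell^4$. Let $B_j$ be the event that $|W\cap Q_j|>2\ell^7$, or $|W\cap N_j|>\ell^{12}$, or statement 3 fails for a test set of $Q_j$. Each of the first two has probability at most $e^{-\ell^7/3}$.

The set $W\cap N_j$ determines which vertices of $Q_j$ are touched. Condition on this set, and suppose that it has at most $\ell^{12}$ elements. Then at most $\ell^{16}$ vertices of $Q_j$ are touched, so each test set has at least $k/(3\ell^2)$ untouched vertices. The number of these that lie in $W$ is binomial with mean at least $\ell^5/3$. Hence statement 3 fails for $Q_j$ with conditional probability at most $(1+k\ell^4)e^{-\ell^5/24}$. It follows that $\Pr(B_j)\le e^{-\ell}$. If $B_j$ does not occur, then statements 2 and 3 hold for $Q_j$.

Assign $A_v$ to $v$, and assign $B_j$ to some vertex of $Q_j$. Any two vertices of $R_j$ have a common neighbor in $H$. So each event is determined by the choices within distance 3 of its vertex in $H$. By (\ref{degrees}), each event is mutually independent of all but at most $k^7$ others. Since $4k^7e^{-\ell}<1$, the Local Lemma gives an outcome in which none of the events occurs.
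\end{proof}

Fix such a set $W$. Let $T_j$ be the union of the sets $O(u)$ with $u\in W\cap Q_j$. Let $\Gamma_j$ be the set of colors on the neighbors of $W\cap Q_j$ in $P$. By (\ref{outer}), $|T_j|+|\Gamma_j|\le2\ell^{11}$.

Form $H^*$ from $H$ by making every $T_j$ a clique. Give $y\in V(H)$ the list $L(y)$ of those colors that are on no neighbor of $y$ in $P$ and in no $\Gamma_j$ with $y\in T_j$. Put
$$\lambda(y)=\sum_{j:\,y\in T_j}\big(|T_j|+|\Gamma_j|\big).$$
This bounds the number of new neighbors of $y$ plus the number of colors that $y$ loses to the sets $\Gamma_j$. It is 0 if $y$ is untouched. Since $y$ lies in at most $\ell^8$ of the sets $T_j$, we always have
\begin{equation}\label{load}
\lambda(y)\le2\ell^{19}.
\end{equation}

\subsection{Coloring $H$}

We color $H$ in three steps. The first two respect the graph $H^*$ and the lists $L$.

\bigskip\noindent
{\bf Step 1: the set $S$.} Suppose that $H^*[S]$ has no coloring from $L$, and choose $X\subseteq S$ so that $H^*[X]$ is $L$-critical. Let $d_X(y)$ be the degree of $y$ in $H[X]$. Each $y\in X$ has at least $|L(y)|$ neighbors in $H^*[X]$, so
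\begin{equation}\label{crit}
d_X(y)+b(y)+\lambda(y)\ge k.
\end{equation}
By (\ref{degrees}) and (\ref{load}), $d_X(y)\ge k/5$. In particular $|X|\ge k/5\ge t$.

We first bound $\lambda(X)=\sum_{y\in X}\lambda(y)$. Suppose that $X$ has $\tau$ touched light vertices. Counting their neighbors in $X$ and using Lemma \ref{witness} gives $\tau k/5\le|X|\ell^{12}\sqrt k$. So these vertices contribute at most $10\ell^{31}|X|/\sqrt k\le|X|$. A heavy vertex has $\lambda(y)\le\delta c(y)$ by (\ref{load}). Also $\sum_{y\in X}c(y)\le f(X)$, because $X$ contains no core vertex. Therefore
$$\lambda(X)\le|X|+\delta f(X).$$

Put $B=b(X)+\delta f(X)$, so that $b(X)+\lambda(X)\le|X|+B$. By (a),
$$2e(X)=6t|X|-2D(X)\le6t|X|+t-1.6B\le(k+3)|X|-1.6B.$$
Summing (\ref{crit}) over $X$ now gives $k|X|\le(k+4)|X|-0.6B$, and so $B\le7|X|$. Hence
$$2e(X)+2b(X)+2\lambda(X)\le(k+5)|X|+0.4B\le(k+8)|X|.$$
By Lemma \ref{lists}, $H^*[X]$ contains a clique $K$ of order $k-\ell$.

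We show that few edges of $K$ are new. By (\ref{load}), each vertex of $K$ has at most $2\ell^{19}$ non-neighbors in $H[K]$. Thus $D(K)\le2k\ell^{19}$, and (a) gives $f(K)\le k\ell^{20}$. So $K$ has at most $\ell^{20}\sqrt k$ heavy vertices. Applying Lemma \ref{witness} to one vertex of $K$ shows that $K$ has at most $1+2\ell^{19}+\ell^{12}\sqrt k$ touched light vertices.

In total $K$ has at most $2\ell^{20}\sqrt k$ touched vertices. Every new edge has touched ends, so $K$ contains at most $4\ell^{39}\sqrt k\le k^{2/3}$ new edges. Thus $K$ is a near-clique inside $S$, a contradiction. We may therefore color $H^*[S]$ from $L$.

\bigskip\noindent
{\bf Step 2: the touched core vertices.} Color these one at a time. When $v\in Q_j$ is reached, the number of colors unavailable to it is at most
$$\ell^4+\lambda(v)+|R_j\setminus Q_j|+\ell^{16}<k.$$
So this succeeds. At this point the vertices of each $T_j$ have distinct colors, and none of those colors is in $\Gamma_j$.

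\bigskip\noindent
{\bf Step 3: the untouched core vertices.} Treat the cores in turn. Let $Q'$ be the set of untouched vertices of $Q_j$, and put $r=k-|R_j^+|\ge0$. Let $\Omega$ be the set of colors not currently used on $R_j^+\setminus Q'$. Then $|\Omega|\ge|Q'|+r$.

For $u\in Q'$, let $M(u)$ consist of the colors of $\Omega$ that appear neither on $O(u)$ nor on a neighbor of $u$ in $P$. By (\ref{outer}), $|M(u)|\ge|Q'|-\ell^4$. It is enough to find distinct representatives of the sets $M(u)$.

If there are none, Hall's theorem gives $Y\subseteq Q'$ such that $U=\bigcup_{u\in Y}M(u)$ has fewer than $|Y|$ elements. Then $|Y|>|Q'|-\ell^4$. By Lemma \ref{witness}, $Y$ contains a vertex of $W$ from every test set of $Q_j$.

In particular $Y\cap W$ contains a good vertex $u_0$, which has at most $r$ neighbors in $P$. Since $|\Omega\setminus U|\ge r+1$, some color $\beta\in\Omega\setminus U$ is on none of those neighbors. As $\beta\notin M(u_0)$, some vertex $y\in O(u_0)\subseteq T_j$ has color $\beta$.

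The non-neighbors of $y$ in $Q_j$ form a test set, so some $u_1\in Y\cap W$ is not adjacent to $y$. No vertex of $O(u_1)$ has color $\beta$, because $y$ is the only vertex of that color in $T_j$. No neighbor of $u_1$ in $P$ has color $\beta$, because $\beta\notin\Gamma_j$. Hence $\beta\in M(u_1)\subseteq U$, a contradiction.

So each core can be completed, and Proposition \ref{extension} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove Theorem \ref{main}. In case (I) or (II), suppose that some $\Sigma$-graph is not $k$-colorable, and take one with the fewest vertices. Proposition \ref{peel} supplies a proper subset $P$. The hypotheses pass to induced subgraphs, so $G[P]$ is $k$-colorable. By Proposition \ref{extension}, so is $G$. This contradiction proves parts 1 and 3.

For part 2, take the $t$ planar layers of Theorem \ref{lower} and distribute the remaining edges so that layer $i$ receives at most $\lfloor g_i/2\rfloor$ of them. Each such edge can be drawn over a handle of its own, which we take to be twisted if $\Sigma_i$ is nonorientable. So $K_{6t-1}$ is a $\Sigma$-graph, and part 1 gives $\chi(\Sigma)=6t-1$.

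The table collects the resulting values of $\chi(\Sigma)$ for large $t$.

\begin{center}
\begin{tabular}{|l|c|c|l|}\hline
surfaces & Euler bound & $\chi(\Sigma)$ & reference\\ \hline
$t$ tori & $6t+1$ & $6t+1$ & \cite{R2}\\ \hline
$t$ projective planes & $6t$ & $6t$ & \cite{B}\\ \hline
$g\le(1-\varepsilon)t$ and $\sum\lfloor g_i/2\rfloor\ge C_0$ & $6t$ & $6t-1$ & Theorem \ref{main}\\ \hline
$t$ spheres & $6t$ & $6t-2$ or $6t-1$ & \cite{AG}, Theorem \ref{main}\\ \hline
\end{tabular}
\end{center}

We expect that the value in the last row is $6t-2$. By part 3 of Theorem \ref{main}, a graph needing one more color must contain an almost complete subgraph on $6t-3$ vertices. By part 2, an argument that rules out such graphs must fail once a bounded number of handles is allowed, so it will have to use planarity more exactly than we have done here.

\begin{thebibliography}{99}

\bibitem{AG} V. B. Alekseev and V. S. Gonchakov, The thickness of an arbitrary complete graph, {\em Mat. Sb.} {\bf 101} (1976), 212--230.

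\bibitem{A} D. S. Archdeacon, {\em Problems in Topological Graph Theory}, online problem list, University of Vermont.

\bibitem{ABD} D. S. Archdeacon, T. Boothby and J. H. Dinitz, Tight Heffter arrays exist for all possible values, {\em J. Combin. Des.} {\bf 25} (2017), 5--35.

\bibitem{B} L. W. Beineke, Minimal decompositions of complete graphs into subgraphs with embeddability properties, {\em Canad. J. Math.} {\bf 21} (1969), 992--1000.

\bibitem{BH} L. W. Beineke and F. Harary, The thickness of the complete graph, {\em Canad. J. Math.} {\bf 17} (1965), 850--859.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, {\em Congr. Numer.} {\bf 26} (1980), 125--157.

\bibitem{Ga} M. Gardner, Mathematical games, {\em Scientific American} {\bf 242}, no.~2 (1980).

\bibitem{Ge} E. Gethner, To the Moon and beyond, in {\em Graph Theory: Favorite Conjectures and Open Problems 2}, Springer, 2018, 115--133.

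\bibitem{H} P. J. Heawood, Map-colour theorem, {\em Quart. J. Pure Appl. Math.} {\bf 24} (1890), 332--338.

\bibitem{Hu} J. P. Hutchinson, Coloring ordinary maps, maps of empires, and maps of the Moon, {\em Math. Mag.} {\bf 66} (1993), 211--226.

\bibitem{JR} B. Jackson and G. Ringel, Variations on Ringel's earth--moon problem, {\em Discrete Math.} {\bf 211} (2000), 233--242.

\bibitem{KP} T. Kelly and L. Postle, On the density of critical graphs with no large cliques, {\em Combinatorica} {\bf 43} (2023), 57--89.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, {\em J. Combin. Theory Ser. B} {\bf 109} (2014), 73--101.

\bibitem{MT} B. Mohar and C. Thomassen, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{MR1} M. Molloy and B. Reed, {\em Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{MR2} M. Molloy and B. Reed, Colouring graphs when the number of colours is almost the maximum degree, {\em J. Combin. Theory Ser. B} {\bf 109} (2014), 134--195.

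\bibitem{R1} G. Ringel, {\em F\"arbungsprobleme auf Fl\"achen und Graphen}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1959.

\bibitem{R2} G. Ringel, Die toroidale Dicke des vollst\"andigen Graphen, {\em Math. Z.} {\bf 87} (1965), 19--26.

\end{thebibliography}

\end{document}
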